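\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Spc}{\mathrm{Spin}^c}

\begin{document}

\title{Quasi-alternating links and the tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quasi-alternating link with no essential tangle decomposition has tunnel number at most a universal constant times the square of its determinant. The same bound holds for the Heegaard genus of its branched double cover. Greene's finiteness conjecture predicts that some such bound exists. We deduce it from a structure theorem for all prime quasi-alternating links, whose proof rests on two new properties of Floer simple knots that need not be fibered.
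\end{abstract}
\maketitle

\section{Introduction}

A link is quasi-alternating if it can be reduced to unknots by successive smoothings under which the determinant is additive. Ozsv\'ath and Szab\'o \cite{OS05} showed that this class contains the non-split alternating links, and that the branched double cover $\Sigma(L)$ of each member $L$ is an $L$-space.

The definition says little about what such a link looks like, because the diagram may be changed at will between one smoothing and the next. Jung, Kang and Kim \cite{JKK} showed that this freedom is real: quasi-alternating knots attain every Turaev genus. Their examples are connected sums whose determinants grow exponentially with the Turaev genus. One is led to ask how complicated a quasi-alternating link of a \emph{given} determinant can be.

Greene \cite[Conjecture 3.1]{Gre10} conjectured that there are only finitely many such links. He proved this for determinant at most $3$, and Lidman and Sivek \cite{LS17} proved it for determinant at most $7$. For an arbitrary determinant, the known restrictions concern algebraic invariants. For instance, the correction terms of $\Sigma(L)$ are bounded \cite{GW13}, and only finitely many Jones polynomials occur \cite{Qaz22}.

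In this paper we bound the topology of the link exterior itself, for every determinant. The \emph{tunnel number} $t(L)$ is the least number of arcs that must be attached to $L$ to make its exterior a handlebody. An \emph{essential tangle decomposition} of $L$ is a sphere meeting $L$ transversely in a nonempty set, whose intersection with the exterior of $L$ is incompressible and not boundary-parallel. We write $g(Y)$ for the Heegaard genus of $Y$.

\begin{thm}\label{thmA}
There is a universal constant $C$ such that every quasi-alternating link $L$ with no essential tangle decomposition satisfies
\[
t(L)\le C\det(L)^2\qquad\text{and}\qquad g(\Sigma(L))\le C\det(L)^2 .
\]
\end{thm}

In particular, the determinant of such a link bounds the rank of its group. Theorem \ref{thmA} is a special case of a description of all prime quasi-alternating links. A \emph{closure} of a tangle is its union with a trivial tangle.

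\begin{thm}\label{thmB}
Let $L$ be a prime quasi-alternating link of determinant $D\ge2$. There are disjoint balls $B_1,\dots,B_k\subset S^3$, with $k\ge0$, such that the tangles $T_i=(B_i,B_i\cap L)$ have the following properties.
\begin{enumerate}
\item Each $T_i$ has a closure $L_i$ for which $\Sigma(L_i)$ is an $L$-space. Moreover $\det(L_i)\ge2$ and $\prod_i\det(L_i)\le D/2$.
\item Each $T_i$ splits, along disks disjoint from $L$, into trivial arcs and tangles whose boundary spheres are essential tangle decompositions of $L$.
\item If $L'$ is obtained from $L$ by replacing each $T_i$ with any trivial tangle, then $t(L')$ and $g(\Sigma(L'))$ are at most $CD^2$.
\end{enumerate}
\end{thm}

Part (2) comes from a fact about Floer simple knots that needs no symmetry.

\begin{thm}\label{thmC}
Let $K$ be a Floer simple knot in an $L$-space $Y$, with irreducible exterior $M$ and minimal rational Seifert surface $S$. If a knot $J\subset M\setminus S$ bounds a disk in $Y$, then $J$ has finite order in $H_1(M\setminus S)$.
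\end{thm}

\begin{rem}
We fall short of Greene's conjecture in two ways. A bound on the tunnel number does not give finiteness. Also, we do not bound the tunnel number of the essential tangles in Theorem \ref{thmB}. The argument does not iterate, because we do not know that the links $L_i$ are quasi-alternating.
\end{rem}

We close the introduction with an outline of the proof. A quasi-alternating crossing lifts to a Floer simple knot $K\subset\Sigma(L)$ by work of Rasmussen and Rasmussen \cite{RR17}, and a formula of Ni and Wu \cite{NW14} bounds its genus. If $K$ is fibered, this already bounds $g(\Sigma(L))$. The difficulty is the non-product part of the complement of a Seifert surface, its \emph{guts} (compare \cite{AZ22}). We show that the covering involution, composed with conjugation, fixes every generator of the sutured Floer homology of the guts. With Juh\'asz's polytope theorem \cite{Juh10}, this forces each component of the guts to cover a ball. These are the balls $B_i$. A compression of one of the resulting spheres from the outside would give an unknot of the kind that Theorem \ref{thmC} forbids.

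\section{Preliminaries}

Floer homology is taken with coefficients in $\Z/2$.

\subsection{Quasi-alternating links and Floer simple knots}

\begin{defn}
The \emph{quasi-alternating} links form the smallest class that contains the unknot and has the following property. If the smoothings $L_0,L_1$ of a crossing in some diagram of $L$ belong to the class, and $\det(L)=\det(L_0)+\det(L_1)$, then $L$ belongs to the class.
\end{defn}

Let $K$ be a knot in a rational homology sphere $Y$, with exterior $M$ and meridian $\mu$. Let $\phi$ generate $H^1(M)\cong\Z$, with $\phi(\mu)>0$. Then $\phi(\mu)$ is the order of $K$ in $H_1(Y)$. A \emph{rational Seifert surface} is a connected surface $S\subset M$ dual to $\phi$ whose boundary curves are coherently oriented. It is \emph{minimal} if $\chi(S)$ is as large as possible. For minimal $S$, the extreme Alexander gradings of $\HFK(Y,K)$ satisfy \cite{NW14}
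\begin{equation}\label{width}
A_{\max}-A_{\min}=1-\chi(S)/\phi(\mu).
\end{equation}

A knot in an $L$-space is \emph{Floer simple} if $\HFK(Y,K)$ has rank one in each $\Spc$ structure on $Y$. In that case the Alexander gradings are determined by the correction terms, and the proof of \cite[Theorem 1.2]{NW14} gives
\begin{equation}\label{niwu}
1-\chi(S)/\phi(\mu)=\max_{\mathfrak s}\bigl(d(Y,\mathfrak s+\mathrm{PD}[K])-d(Y,\mathfrak s)\bigr).
\end{equation}

Now let $L,L_0,L_1$ be as in the definition. Let $M$ be the branched double cover of the complement of a small ball around the crossing. There are slopes $\alpha,\beta,\mu$ at mutual distance one with
\[
M(\alpha)=\Sigma(L_0),\qquad M(\beta)=\Sigma(L_1),\qquad M(\mu)=\Sigma(L).
\]
Orient them so that $\phi$ is positive on all three. The order of $H_1(M(\eta))$ is proportional to $|\phi(\eta)|$, so the determinant condition says that $\mu=\alpha+\beta$. By \cite{RR17}, the interval between two $L$-space slopes that avoids the rational longitude consists of $L$-space slopes, and each slope in its interior has a Floer simple core. Hence the core $K\subset\Sigma(L)$ of the $\mu$-filling is Floer simple.

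The first assertion below is an explicit form of \cite[Proposition 3]{GW13}.

\begin{lem}\label{genus}
If $L$ is quasi-alternating with determinant $D$, then $|d(\Sigma(L),\mathfrak s)|\le(D-1)/4$ for all $\mathfrak s$. Consequently a minimal rational Seifert surface $S$ for $K$ has $-\chi(S)<D^2/2$.
\end{lem}

\begin{proof}
We use induction on $D$; the unknot is clear. For $j=0,1$ there is a cobordism from $\Sigma(L_j)$ to $\Sigma(L)$ with one $2$-handle. Its framing, measured from the rational longitude, is $\pm D/\det(L_j)$. The two signs are opposite because $\alpha\cdot\mu=-\beta\cdot\mu$. Let $X$ be the negative definite one of these cobordisms, and let $b<D$ be the determinant at its incoming end.

Every $\mathfrak s$ extends over $X$. An extension can be changed by the class dual to the core of the handle, which has square $-D/b$. So some extension has $c_1^2\ge-D/b$. The inequality for negative definite cobordisms \cite[Section 9]{OS03} gives
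\[
d(\Sigma(L),\mathfrak s)\ge-\frac{b-1}4+\frac{1-D/b}{4}\ge-\frac{D-1}{4}.
\]
The mirror image of $L$ gives the upper bound. The last assertion follows from \eqref{niwu} and $\phi(\mu)\le D$.
\end{proof}

\subsection{Sutured manifolds}

We write $N$ for a balanced sutured manifold, $\gamma$ for its suture annuli, and $R_\pm$ for the two parts of the rest of its boundary; see \cite{Gab83,Juh08}. A \emph{product annulus} has one end in $R_+$ and one in $R_-$. We call $N$ \emph{reduced} if every incompressible product annulus is parallel to a component of $\gamma$.

A \emph{horizontal surface} has no closed components, has the sutures as its boundary up to isotopy in $\gamma$, and has the same Euler characteristic and class in $H_2(N,\gamma)$ as $R_+$. We call $N$ \emph{horizontally prime} if every horizontal surface is parallel to $R_+$ or $R_-$.

Let $P(N)$ be the set of relative $\Spc$ structures in which the sutured Floer homology $SFH(N)$ is nonzero. The difference of two of them is an element of $H_1(N)$. We use the following results.

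\begin{enumerate}
\item[(F1)] Suppose that $N'$ is obtained by decomposing $N$ along disjoint rational Seifert surfaces, a horizontal surface, a product disk, or a product annulus whose ends are nonzero in $H_1(R_\pm)$. Then $SFH(N')$ is a summand of $SFH(N)$. The inclusion respects the relative $\Z/2$-grading and carries differences of $\Spc$ structures by the map $H_1(N')\to H_1(N)$. For such annuli it is an isomorphism. For minimal rational Seifert surfaces in a knot exterior with meridional sutures, its image is the extreme Alexander grading of $\HFK$ \cite{Juh08,Juh10}.
\item[(F2)] If $N$ is taut then $SFH(N)\ne0$, and its rank is one only if $N$ is a product \cite{Juh08}.
\item[(F3)] The total Euler characteristic of $SFH(N)$ is $\pm|H_1(N,R_-)|$, or zero if this group is infinite \cite{FJR11}.
\item[(F4)] If $N$ is taut, reduced and horizontally prime, and $H_2(N)=0$, then the differences of elements of $P(N)$ span $H_1(N;\Q)$ \cite{Juh10}.
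\item[(F5)] Each $\zeta\in H_1(N,\partial N)$ acts on $SFH(N)$ by a map $A_\zeta$, which vanishes if $\zeta$ has finite order. For a well-groomed decomposition, the inclusion in (F1) commutes with these actions \cite[Theorem 1.1]{Ni14}. This applies to rational Seifert surfaces and to product annuli with non-separating ends.
\end{enumerate}

We call $N$ a \emph{$\Q$-product} if it is taut and $H_*(N,R_-;\Q)=0$. By duality the same then holds for $R_+$. Thus $H_2(N)=0$, and each component of $N$ has connected $R_+$ and connected $R_-$.

\begin{lem}\label{qprod}
Let $N$ be a connected $\Q$-product.
\begin{enumerate}
\item Cutting $N$ along a horizontal surface or an incompressible product annulus gives a $\Q$-product $N'$, and $SFH(N')$ is a summand of $SFH(N)$ as in \textup{(F1)}.
\item An incompressible annulus $A$ with both ends in $R_-$ cuts off a region bounded by $A$ and an annulus in $R_-$. The same holds for $R_+$.
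\end{enumerate}
\end{lem}

\begin{proof}
(1) Both operations preserve tautness. For an annulus, the homology condition follows from the Mayer--Vietoris sequence. For a horizontal surface with lower side $N_1$, the group $H_2(N_1,R_-;\Q)$ injects into $H_2(N,R_-;\Q)=0$, and $\chi(N_1,R_-)=0$. The upper side is symmetric.

It remains to obtain the summand when the ends of the annulus $A$ are null-homologous. Since $H_2(N)=0$, they bound subsurfaces $E_\pm\subset R_\pm$ on the same side $N_1$ of $A$. Let $N_2$ be the other side. Decompose along the horizontal surface obtained from $E_+\cup A\cup R_-(N_2)$. The pieces are $N_1\cup(R_-(N_2)\times I)$ and $(E_+\times I)\cup N_2$. Product disks reduce the first to $N_1$. A non-separating product annulus in $E_+\times I$, followed by product disks, reduces the second to $N_2$.

(2) Since $H_2(N,R_-;\Q)=0$, the annulus cuts off a region bounded by $A$ and some $E\subset R_-$. No component of $E$ is a disk. Replacing $E$ by $A$ cannot lower the Thurston norm of $R_-$, so $E$ is an annulus.
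\end{proof}

If the two annuli in (2) are not parallel, we call the region a \emph{pocket} on $R_-$. Pushing $R_-$ across a pocket gives a horizontal surface whose lower side is not a product.

\section{Main results}

We begin with Theorem \ref{thmC}, in the slightly stronger form that we need. The use of the homology action to recognize an $S^1\times S^2$ summand is familiar from \cite{HN13}.

\begin{lem}\label{unknot}
Let $K$ be a Floer simple knot in an $L$-space $Y$, with irreducible exterior $M$. Let $Z'$ be obtained by cutting $M$ along one or two disjoint minimal rational Seifert surfaces, and then successively along product annuli with non-separating ends. If a knot $J\subset\operatorname{int}Z'$ bounds a disk in $Y$, then $J$ has finite order in $H_1(Z')$.
\end{lem}

\begin{proof}
Let a subscript $J$ denote surgery on $J$ with the framing given by the disk, and let $\zeta$ be the core of the surgery. Then $Y_J=Y\sharp(S^1\times S^2)$. The $2$-handle map
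\[
F\colon\HF(Y)\to\HF(Y_J)\cong\HF(Y)\otimes\HF(S^1\times S^2)
\]
tensors with the generator of lower degree \cite[Section 9]{OS03}. So $F$ is injective, and its image lies in the image of $A_\zeta$.

The Seifert surfaces miss $J$, so they define an Alexander grading for $K\subset Y_J$ as well. Let $V$ and $V_J$ be the parts of $\HFK(Y,K)$ and $\HFK(Y_J,K)$ in the grading $a=A_{\min}(Y,K)$. Both knot Floer groups vanish below $a$, by the adjunction inequality. Juh\'asz's decomposition theorem, which does not require tautness, gives
\[
V\cong SFH(Z')\ne0,\qquad V_J\cong SFH(Z'_J).
\]

Take a Heegaard triple for the $2$-handle, with basepoints $w,z$ representing $K$. Each basepoint gives complexes computing $\HF(Y)$ and $\HF(Y_J)$, filtered by the Alexander grading, and a filtered chain map inducing $F$. Both choices induce the same map $f\colon V\to V_J$, which counts triangles missing both basepoints. For one choice, the generators in gradings at most $a$ span a subcomplex. For the other, they span a quotient complex. We obtain maps
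\[
i\colon V\to\HF(Y),\quad i_J\colon V_J\to\HF(Y_J),\quad
p\colon\HF(Y)\to V,\quad p_J\colon\HF(Y_J)\to V_J
\]
with $i_Jf=Fi$ and $fp=p_JF$. As $K$ is Floer simple, $i$ is injective and $p$ is surjective. The first identity shows that $f$ is injective.

Suppose that $J$ has infinite order in $H_1(Z')$. Then the surgery slope has infinite order in $H_1(Z'\setminus J)$. Also $H_2(Z';\Q)=0$, since $Z'$ has connected complement in a rational homology sphere. Hence $H_2(Z'_J;\Q)=0$, and $H_1(Z'_J,\partial Z'_J)$ is finite. By (F5), $A_\zeta$ vanishes on $V_J$. Therefore $p_JA_\zeta=A_\zeta p_J=0$, and so $fp=p_JF=0$. Thus $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
This is Lemma \ref{unknot} with one surface and no annuli.
\end{proof}

From now on, $L$ is a prime quasi-alternating link of determinant $D\ge2$. Put $Y=\Sigma(L)$, let $\tau$ be the covering involution, and take $K$ and $M$ as in Section 2.1. Since $L$ is prime and non-split, $Y$ is irreducible \cite{KT80}. So is $M$. Otherwise $K$ would lie in a ball, and $Y$ would be a connected summand of $\Sigma(L_0)$, whose first homology is smaller. The quotients of $Y$ and $M$ are a sphere and a ball, so the transfer shows that $\tau_*=-1$ on $H_1(Y)$ and that $\tau^*\phi=-\phi$.

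There is a minimal rational Seifert surface $S$ with $S\cap\tau S=\emptyset$. This is the least area argument of Edmonds \cite{Edm84}; see \cite{HHS23} for strong inversions. Choose a minimal $S$ of least area with respect to an invariant triangulation \cite{JR88}. With its orientation reversed, $\tau S$ is another such surface. If the two were distinct and met, cut-and-paste would give two surfaces dual to $\phi$ with the same total Euler characteristic and smaller total area. If $\tau S=S$, then $\tau$ exchanges the sides of $S$, and we replace $S$ by a parallel copy.

Let $Z$ be $M$ cut along $S\cup\tau S$, with both surfaces co-oriented by $\phi$. It is taut, and $\tau$ acts on it exchanging $R_+$ and $R_-$. Let $r$ be the rank of $SFH(Z)$. All generators of $\HFK(Y,K)$ have the same $\Z/2$-grading. So by (F1)--(F3), $Z$ is a $\Q$-product and
\begin{equation}\label{order}
r=|H_1(Z,R_-)|.
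\end{equation}

We call $N$ a \emph{subdivision} of $Z$ if it is obtained by repeatedly cutting along horizontal surfaces and incompressible product annuli. By Lemma \ref{qprod} and Floer simplicity, every subdivision has the following property:
\begin{equation}\label{distinct}
\text{distinct elements of $P(N)$ have nonzero difference in $H_1(Y)$.}
\end{equation}
Note that $P(N)$ is the product of the sets $P$ of the components of $N$.

Given a sutured submanifold $N\subset Y$, we give $\tau N$ the sutures for which $R_\pm(\tau N)=\tau R_\mp(N)$. Represent $\Spc$ structures by nowhere zero vector fields, and put
\[
\sigma(v)=-\tau_*v .
\]
Exchanging $R_+$ and $R_-$ preserves $SFH$ and conjugates $\Spc$ structures. So $\sigma$ is a bijection $P(N)\to P(\tau N)$. It acts on differences by $-\tau_*$, and hence preserves their images in $H_1(Y)$.

\begin{lem}\label{swap}
Let $N_1$ and $N_2$ be distinct components of a subdivision of $Z$. If $N_2$ is isotopic in $Y$ to $\tau N_1$ as a sutured submanifold, then $N_1$ is a product.
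\end{lem}

\begin{proof}
Suppose not. By (F2) and Floer simplicity there are distinct $x,x'\in P(N_1)$. Regard $\sigma x$ and $\sigma x'$ as elements of $P(N_2)$. The pairs $(x,\sigma x')$ and $(x',\sigma x)$ are distinct, and their difference in $H_1(Y)$ is $(x-x')+(x'-x)=0$. This contradicts \eqref{distinct}.
\end{proof}

We now isolate the guts. Consider the characteristic submanifold of the pair $(Z,R_+\cup R_-)$ \cite{JS79,Joh79}. It can be taken $\tau$-invariant, by \cite[Theorem 8.6]{MS86} applied to the double of $Z$ along $R_+\cup R_-$. Cut $Z$ along those annuli of its frontier that are product annuli.

Each resulting piece is a product, or is reduced, or has annuli as $R_\pm$. Indeed, a piece that is not reduced contains a component $\Phi$ of the characteristic submanifold that meets both $R_+$ and $R_-$. If $\Phi$ is an $I$-bundle, it is a product and is the whole piece. If $\Phi$ is Seifert fibered, it meets $R_\pm$ in annuli, and by Lemma \ref{qprod}(2) so does the rest of the piece.

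Let $G_1,\dots,G_k$ be the pieces that are not products, shrunk slightly away from the cutting annuli. The closure $W$ of their complement in $Z$ is an invariant product sutured manifold. By Lemma \ref{swap}, each $G_i$ is $\tau$-invariant.

\begin{lem}\label{span}
For $G=G_i$, the differences of elements of $P(G)$ span $H_1(G;\Q)$.
\end{lem}

\begin{proof}
If $R_\pm$ are annuli, then $G$ is the exterior of a knot in a rational homology sphere, with meridional sutures. The right side of \eqref{width} is positive unless $G$ is a product solid torus, and the lemma follows. So assume that $G$ is reduced and $\chi(R_\pm)<0$. By (F4), it suffices to show that $G$ is horizontally prime. None of the isotopies below need be equivariant.

\emph{Step 1: $G$ has no pockets.} By symmetry it is enough to consider a pocket $U$ on $R_-$, cut off by an annulus $A$. Make $A$ and $\tau A$ transverse, and remove inessential intersection curves.

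If a curve remains, then a subannulus of $A$ and a subannulus of $\tau A$ form an incompressible product annulus. As $G$ is reduced, the ends of $A$ are parallel to a suture. Slide the outer end across that suture. This gives a product annulus with $U$ on one side and with $\chi(R_\pm)<0$ on the other, which is impossible in a reduced manifold.

So $U$ and $\tau U$ can be made disjoint. Push $R_-$ across $U$ and $R_+$ across $\tau U$. Cutting along these two horizontal surfaces contradicts Lemma \ref{swap}.

\emph{Step 2.} Suppose that $G$ is not horizontally prime. Among horizontal surfaces parallel to neither $R_+$ nor $R_-$, choose $H$ so that its lower side $N$ has $SFH$ of least rank. By (F1) and (F2), $N$ is horizontally prime. So is the upper side of $H'=\tau H$. Place $\partial H$ below $\partial H'$, and isotope the surfaces to minimize $H\cap H'$. They must intersect, by Lemma \ref{swap}. All intersection curves are essential, and there is no product region between the two surfaces.

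No component of $H'\cap N$ is an annulus. Such an annulus would cut off a pocket $U$ of $N$ on $H$. The surface obtained by pushing $H$ across $U$ would be parallel to $R_-$, as $N$ is horizontally prime. Extending $U$ down through this product would give a pocket of $G$, contrary to Step 1. In the same way, no component of the part of $H$ above $H'$ is an annulus.

Let $H_-$ be the frontier of the region below both surfaces, and $H_+$ the frontier of the region above both. They are homologous to $R_\pm$, they have no sphere or disk components, and their Euler characteristics add up to $2\chi(R_\pm)$. Since $G$ is taut and $H_2(G)=0$, each has Euler characteristic $\chi(R_\pm)$, and any closed component is a torus. A torus would contain one of the annuli just excluded. Hence $H_-$ and $H_+$ are horizontal.

Pushed down slightly, $H_-$ lies in $N$. It is not parallel to $H$. Otherwise $H'\cap N$ would lie in a product with its boundary on $H$, and there would be a product region between $H$ and $H'$ \cite[Section 3]{Wal68}. Thus $H_-$ is parallel to $R_-$. Likewise $H_+$ is parallel to $R_+$.

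Each curve of $H\cap H'$ lies on both $H_-$ and $H_+$, so it extends to an incompressible product annulus. This annulus is parallel to $\gamma$ across a solid torus. So all the curves are peripheral in $H_-$. Since $H'\cap N$ has no annulus components, it is the complement in $H_-$ of a collar of $\partial H_-$. Therefore $H$ and $H_+$ differ only in collar annuli, and these are parallel in pairs inside the solid tori. Hence $H$ is parallel to $R_+$, a contradiction.
\end{proof}

\begin{lem}\label{ball}
Each quotient $G_i/\tau\subset S^3$ is a ball. The surface $R_+(G_i)$ is planar, and each suture annulus of $G_i$ covers a disk with two branch points.
\end{lem}

\begin{proof}
First, $\sigma$ acts trivially on $\Spc(Y)$. It acts on differences by $-\tau_*=1$, so it suffices to find a $\tau$-invariant spin structure. Orient $L$, and pull back the spin structure of $S^3$ to the double cover of the link exterior. Twist it by the class that sends a loop to half the linking number of its image with $L$, modulo $2$. The result is invariant and extends over $Y$.

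Let $N=G_1\sqcup\dots\sqcup G_k\sqcup W$, an invariant subdivision of $Z$. A relative $\Spc$ structure on $N$ is represented by a vector field that points in along $R_-$, points out along $R_+$, and crosses $\gamma$ from $R_-$ to $R_+$. We may fix the boundary values so that they are $\sigma$-invariant, match along the cuts, and form a linear field in the direction $\mu$ on $\partial M$.

On the filling solid torus, $\tau$ has the form $(\rho,\theta,t)\mapsto(\rho,-\theta,-t)$. There we use a field $u(\rho)\partial_\theta+v(\rho)\partial_t$ that turns from the meridian direction to the core direction. This field is $\sigma$-invariant. Gluing therefore gives a map $e\colon P(N)\to\Spc(Y)$ that commutes with $\sigma$ and acts on differences by $H_1(N)\to H_1(Y)$. It is injective by \eqref{distinct}. Since
\[
e(\sigma x)=\sigma e(x)=e(x),
\]
the map $\sigma$ fixes every element of $P(N)$, and hence every element of $P(G_i)$.

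By Lemma \ref{span}, $\tau_*=-1$ on $H_1(G_i;\Q)$. Thus $H_1(G_i/\tau;\Q)=0$. The boundary of $G_i/\tau$ is connected, so it is a sphere, and $G_i/\tau$ is a ball.

Since $\tau$ exchanges $R_+$ and $R_-$, the connected surface $R_+(G_i)$ embeds in this sphere. Its complementary regions are disks, and they are the images of the suture annuli.
\end{proof}

\begin{lem}\label{gutsunknot}
If a knot $J\subset\operatorname{int}G_i$ bounds a disk in $Y$, then $J$ has finite order in $H_1(G_i)$.
\end{lem}

\begin{proof}
Choose a maximal family of disjoint vertical annuli in $W$ whose upper ends jointly separate no component of $R_+(Z)$. Cut along them one at a time to obtain a $\Q$-product $Z'$. At each stage the isomorphism $H_1(R_+;\Q)\cong H_1(R_-;\Q)$ matches the boundary classes, and it matches the two ends of the next annulus. So the lower ends are non-separating too. By Lemma \ref{unknot}, $J$ has finite order in $H_1(Z')$.

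It remains to show that $H_1(G_i;\Q)$ injects into $H_1(Z';\Q)$. Both manifolds are $\Q$-products, so we may check this on $R_+$. If it fails, some component $E$ of the closure of $R_+(Z')\setminus R_+(G_i)$ misses $\partial R_+(Z')$.

If $E$ has two or more boundary curves, each is non-separating in $R_+(Z')$. If it has only one, then $E$ has positive genus. The surfaces $R_+(G_j)$ are planar by Lemma \ref{ball}, so $E$ then contains a non-separating curve that lies in $R_+(W)$. In either case our family of annuli was not maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $B_i$ be the ball $G_i/\tau$, shrunk slightly so that these balls are disjoint. Let $m_i$ be the number of sutures of $G_i$. By Lemma \ref{ball}, $T_i$ has $2m_i$ endpoints.

(1) Let $r_i$ be the rank of $SFH(G_i)$, and put $h_i=|H_1(G_i,R_-)|$. We have $r_i\ge h_i$ by (F3), and $\prod r_i\le r$ by Lemma \ref{qprod}. Also $\prod h_i=r$, by \eqref{order} and the Mayer--Vietoris sequence. Hence $r_i=h_i$, and this number is at least $2$ by (F2). If $k>0$, then $S$ is not a disk, so $A_{\max}\ne A_{\min}$. The symmetry of $\HFK$ then gives $2r\le D$. If $k=0$, the product is $1\le D/2$.

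Form $L_i$ by joining the two branch points in each disk of Lemma \ref{ball}. Then $\Sigma(L_i)$ is obtained from $G_i$ by attaching $2$-handles along the sutures and adding two balls. As $R_-$ is planar, $|H_1(\Sigma(L_i))|=h_i$.

Capping off a sutured Heegaard diagram of $G_i$ gives a Heegaard diagram of $\Sigma(L_i)$ with $m_i$ marked points. Use one of them as the basepoint and filter by the others. This gives $\operatorname{rank}\HF(\Sigma(L_i))\le r_i=h_i$, so $\Sigma(L_i)$ is an $L$-space.

(2) Cut $B_i$ repeatedly along disks that miss $L$ and have endpoints of the tangle on both sides, until no such disk remains. Let $B$ be one of the resulting balls, and let $\widetilde B\subset G_i$ be its preimage.

If $\partial B$ meets $L$ in two points, then $\partial\widetilde B$ is a sphere in the irreducible manifold $M$. So $\widetilde B$ is a ball, and $B\cap L$ is a trivial arc \cite{Wal69}.

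Otherwise $\partial B$ meets $L$ in at least four points. Then $\partial B\setminus L$ is not boundary-parallel, and it is incompressible in $B\setminus L$. Suppose it had a compressing disk on the outside. There are branch points on both sides of the boundary of this disk. So a lift $J$ of that boundary is non-separating in $\partial\widetilde B$, and it bounds a disk in $Y\setminus\operatorname{int}\widetilde B$.

As $Y$ is a rational homology sphere, a nonzero class in $H_1(\partial\widetilde B;\Q)$ cannot vanish on both sides of $\partial\widetilde B$. So $J\ne0$ in $H_1(\widetilde B;\Q)$. This group injects into $H_1(G_i;\Q)$, because $G_i$ is recovered from the pieces $\widetilde B$ by gluing along disks. This contradicts Lemma \ref{gutsunknot}.

(3) For a compact $3$-manifold $X$, let $h(X)$ be the least total number of $0$-handles and $1$-handles in a handle decomposition. Then $h$ bounds the Heegaard genus of a closed manifold, and $h$ of a link exterior bounds the tunnel number. If $X'$ is $X$ cut along a two-sided surface with $n$ components, then $h(X)\le h(X')+n$. To see this, give each component a cell structure with one vertex.

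Put $\xi=\max(0,-\chi(S))$. Lemma \ref{genus} gives $\xi<D^2/2$, and part (1) gives $k\le\log_2D$. The planar surfaces $R_+(G_i)$ are disjoint incompressible subsurfaces of two copies of $S$. Hence
\[
\sum m_i\le 2\xi+2k .
\]
It follows that the number of components of $W$ and the first Betti number of $W$ are $O(D^2)$.

Cut the exterior of $L'$ along the sphere around the crossing, then along the image of $S$, and then along the images of the at most $\sum m_i$ annuli separating the $G_i$ from $W$. The crossing ball gives a handlebody of genus two. The trivial tangles give handlebodies of genus $m_i$. Two components of $W$ exchanged by $\tau$ give a copy of one of them.

On an invariant component $E\times I$ of $W$, the involution is conjugate to $(y,s)\mapsto(\iota y,1-s)$ for an orientation-reversing involution $\iota$ of $E$ \cite[Theorem 8.1]{MS86}. The fixed set of $\iota$ has at most $b_1(E)+1$ components. Let $E^\circ$ be the complement of an invariant neighborhood of this set. The corresponding piece of the link exterior is an $I$-bundle over $E^\circ/\iota$, with a $1$-handle attached for each fixed arc, and a copy of $T^2\times I$ attached along an annulus for each fixed circle. So this piece has $h=O(b_1(E)+1)$.

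Adding up these contributions gives $t(L')=O(D^2)$, with a universal constant. The same cuts divide $\Sigma(L')$ into a solid torus, the components of $W$, and handlebodies of genus $m_i-1$. Hence $g(\Sigma(L'))=O(D^2)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $\det(L)=1$, then $L$ is the unknot. Otherwise $L$ is prime, since a sphere exhibiting a nontrivial connected sum is an essential tangle decomposition. By Theorem \ref{thmB}(2), every $T_i$ splits into trivial arcs, so it is a trivial tangle. Now apply Theorem \ref{thmB}(3) with $L'=L$.
\end{proof}

\end{document}
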